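# A short proof that the Bar-Natan homotopy type exists and splits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sano proved that the Bar-Natan complex of a link diagram, with its standard basis, is the cellular cochain complex of a CW-spectrum, and that this spectrum is equivalent to the wedge of its canonical cells. His proof uses framed flow categories and their handle calculus. We give a short proof whose only inputs are the Hurewicz and Whitehead theorems. We also show that the resulting spectrum agrees with Sano's, by a cellular equivalence inducing the identity on the Bar-Natan complex.

## 1. The theorem

Let $D$ be a plane diagram of an oriented link $L$, with $n$ crossings, of which $n_+$ are positive and $n_-$ are negative. Let $A=\mathbb Z[X]/(X^2-X)$, with multiplication $m$ and comultiplication
$$\Delta(1)=X\otimes 1+1\otimes X-1\otimes 1,\qquad \Delta(X)=X\otimes X .$$
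Each *state* $u\in\{0,1\}^n$ smooths $D$ into a collection of circles. The *Bar-Natan complex* [BN] is
$$C=\bigoplus_u A^{\otimes\{\text{circles of }u\}},$$
with the summand of $u$ in degree $|u|-n_-$. Its differential is $d=\sum_i d_i$. The map $d_i$ vanishes if $u_i=1$. Otherwise it changes $u_i$ to $1$ and applies $\pm m$ or $\pm\Delta$ to the circles at crossing $i$. We allow any sign assignment, so the $d_i$ anticommute. The *standard generators* are the states with each circle labelled $1$ or $X$.

Put $a=X$ and $b=X-1$. Shade the regions of $D$ like a chessboard, with the unbounded region white. Every smoothing inherits this shading. For each orientation $o$ of the underlying unoriented link, take the $o$-oriented smoothing. Label a circle $a$ if it has black on its left, and $b$ otherwise. The result is the *canonical cycle* $\alpha_o\in C$, and we write $h(o)$ for its degree. Let $L_o$ be the sublink on which $o$ differs from the given orientation.

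**Theorem.** *Put $N=n_-+2$. There is a finite simply connected based CW complex $K$ with the following properties.*

1. *The cells of $K$ other than the base point correspond bijectively to the standard generators. This correspondence identifies the reduced cellular cochain complex $\widetilde C^{*+N}(K)$ with $C^*$.*
2. *There is a cellular homotopy equivalence*
$$f:\bigvee_o S^{h(o)+N}\longrightarrow K$$
*such that $f^*\alpha_o$ is the cochain dual to the cell of the $o$-th sphere.*
3. *$h(o)=2\operatorname{lk}(L_o,L\setminus L_o)$, where linking numbers are taken with the given orientation.*

Define
$$\mathcal X_{BN}(D)=\Sigma^{-N}\Sigma^\infty K .$$
Part 1 gives Theorem 1 of [S]. Part 2 says that $\mathcal X_{BN}(D)$ is equivalent to the wedge of the *canonical cells*, the spheres whose dual cochains are the $\alpha_o$. By part 3,
$$\mathcal X_{BN}(D)\simeq\bigvee_{L'\subseteq L}\mathbb S^{\,2\operatorname{lk}(L',\,L\setminus L')},$$
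where $L'$ runs over all sublinks. So the stable homotopy type is a link invariant. This gives Theorem 2 of [S].

## 2. Previous work and what is new

The stable form of the theorem is due to Sano [S], and his is the only proof I know of in the literature. It has four stages:

- Build a flow category from cube flow categories, using the basis $\{a,b\}$.
- Frame it, with a sign correction, and realize it by the Cohen–Jones–Segal construction as developed in [LS1].
- Find its homotopy type by the handle cancellation theorem of [JLS].
- Return to the basis $\{1,X\}$ by the handle slide theorem of [LOS], tracking the moduli spaces that the slides create.

The contribution here is a proof that needs none of this machinery. We attach the standard cells directly and choose each attaching map as a *linear function of the cell's algebraic boundary*. Every linear relation among the boundaries then holds among the attaching maps, so every cellular cycle is represented by a sphere. This fact supplies both the next layer of attaching maps and the equivalence $f$. It also gives the explicit suspension degree $N=n_-+2$.

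The two ingredients have earlier origins, and both are proved in full below.

- Realizing free chain complexes by CW complexes is a classical idea, found in the construction of Moore spaces and in the work of Whitehead [Wh] and Wall [Wa]. I do not claim Lemma 1 as a new fact of homotopy theory.
- Lemma 2 is the integral form (see [T]) of Lee's theorem [L]. Its proof is Wehrli's edge-labelling argument [We], with orientations treated as in [BM]. The same decomposition underlies Sano's proof.

Section 3 contains the whole proof of the Theorem. Section 4, which that proof does not use, identifies our spectrum with Sano's and shows that the construction can respect the quantum filtration.

## 3. The proof

We use two textbook results. Write $K^k$ for the $k$-skeleton of $K$.

**Hurewicz** [H, Theorems 4.32 and 4.37]. If $K^1$ is a point and $k\ge2$, the Hurewicz map identifies $\pi_k(K^k,K^{k-1})$ with the group $H_k(K^k,K^{k-1})$ of cellular $k$-chains.

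**Whitehead** [H, Corollary 4.33]. A map between simply connected CW complexes that induces an isomorphism on integral homology is a homotopy equivalence.

Consider the exact sequence of the pair $(K^k,K^{k-1})$:
$$\pi_k(K^k)\xrightarrow{\ \rho_k\ }\pi_k(K^k,K^{k-1})\xrightarrow{\ \delta_k\ }\pi_{k-1}(K^{k-1}).\tag{$*$}$$
Under the Hurewicz identification, $\rho_k$ sends a sphere to the cellular chain it carries, and $\delta_k$ sends a cell to its attaching map. The cellular boundary is $\rho_{k-1}\delta_k$.

### Attaching the cells

**Lemma 1.** *Let $(P,\partial)$ be a chain complex of free abelian groups with a finite homogeneous basis, concentrated in degrees $\ge2$. Let $Z_k\subseteq P_k$ be its group of $k$-cycles. There is a CW complex $K$, with $K^1$ a point, whose reduced cellular chain complex is $P$ with the given basis. Moreover, there are homomorphisms*
$$s_k:Z_k\to\pi_k(K^k)\qquad\text{with}\qquad\rho_ks_k(z)=z .$$

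*Proof.* Start with $K^1$ a point and $s_1=0$. Suppose that $K^{k-1}$ and $s_{k-1}$ have been constructed. For each basis element $e\in P_k$, attach a $k$-cell along a based map representing $s_{k-1}(\partial e)$. This defines $K^k$ and identifies the middle group of $(*)$ with $P_k$. We have
$$\delta_k=s_{k-1}\partial ,$$
because both sides are homomorphisms and they agree on the basis.

It follows that the cellular boundary is $\rho_{k-1}s_{k-1}\partial=\partial$. It also follows that $\delta_k$ vanishes on $Z_k$, so $Z_k\subseteq\operatorname{im}\rho_k$ by exactness. The group $Z_k$ is free, being a subgroup of $P_k$. Define $s_k$ by lifting a basis of $Z_k$ through $\rho_k$. ∎

### The canonical cycles

**Lemma 2.** *As a complex, $C=\bigoplus_o\mathbb Z\alpha_o\oplus E$, where $d\alpha_o=0$ and $E$ is contractible.*

*Proof.* The elements $a,b$ form a $\mathbb Z$-basis of $A$, and
$$a^2=a,\qquad b^2=-b,\qquad ab=0,\qquad \Delta a=a\otimes a,\qquad \Delta b=b\otimes b .$$
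Cut both strands at every crossing of $D$ to obtain its *edges*. A circle without crossings counts as one edge. A state with circles labelled $a$ or $b$ is the same as a pair $(c,u)$, where $c$ labels the edges by $a$ or $b$, and $u$ joins only equally labelled edge ends at each crossing. These pairs form a basis of $C$.

By the formulas above, $d_i(c,u)=0$ unless $u_i=0$ and all four ends at crossing $i$ have the same label. In that case $d_i(c,u)=\pm(c,u')$, where $u'$ is $u$ with $u_i$ changed to $1$. So $C$ is a direct sum of subcomplexes $C_c$, one for each edge labelling $c$.

Suppose that all four labels agree at some crossing $i$. Then $d_i$ maps the half of $C_c$ with $u_i=0$ isomorphically onto the half with $u_i=1$. Thus $C_c$ is the mapping cone of an isomorphism, and is contractible. Let $E$ be the sum of these $C_c$.

The remaining nonzero $C_c$ are those for which the labels read $a,a,b,b$ cyclically around every crossing. Exactly one state is compatible with such a $c$, so $C_c\cong\mathbb Z$. The condition on $c$ says precisely that the label switches whenever a strand passes straight through a crossing.

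Orient the $a$-edges with black on their left and the $b$-edges with black on their right. The black side of a strand also switches at every crossing. So the condition on $c$ holds exactly when these edge orientations fit together into an orientation $o$ of the link. In that case $\alpha_o$ is a basis element with edge labelling $c$, and therefore generates $C_c$. ∎

### Proof of the Theorem

Let $P_k=\operatorname{Hom}(C^{k-N},\mathbb Z)$, with differential the transpose of $d$ and with the basis dual to the standard generators. A state $u$ contributes in degree $|u|+2\ge2$. Lemma 1 gives a finite complex $K$ satisfying part 1. It is simply connected because $K^1$ is a point.

Let $z_o\in P_{h(o)+N}$ take the value $1$ on $\alpha_o$ and vanish on $E$ and on the other canonical cycles. By the dual of Lemma 2, the $z_o$ are cycles whose classes form a basis of $H_*(P)=\widetilde H_*(K)$.

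Define $f$ on the $o$-th sphere to be a representative of $s_{h(o)+N}(z_o)$. Then $f$ is cellular, and its chain map sends the $o$-th cell to $z_o$. So $f$ is a homology isomorphism, and hence a homotopy equivalence by Whitehead's theorem. The value of $f^*\alpha_o$ on the $o'$-th cell is $z_{o'}(\alpha_o)$, which is $1$ if $o'=o$ and $0$ otherwise. This proves part 2.

The oriented smoothing is the $0$-smoothing at a positive crossing and the $1$-smoothing at a negative one. Hence $h(o)=n_-(o)-n_-$, where $n_-(o)$ counts the crossings that are negative for $o$. Passing to $o$ changes the signs of exactly the crossings between $L_o$ and $L\setminus L_o$. So $h(o)$ is the sum of the original signs of those crossings, which is $2\operatorname{lk}(L_o,L\setminus L_o)$. This proves part 3. ∎

## 4. Two complements

### Agreement with Sano's spectrum

Lemma 1 involves choices, and no functorial realization of all chain complexes exists (see [LS2, §2]). The next proposition shows that the choices do not matter for the Bar-Natan complex, even at the level of cells. Sano's spectrum satisfies its hypotheses by [S], so the two constructions give the same object in this sense.

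**Proposition 3.** *Let $\mathcal Y$ be a finite CW-spectrum whose cellular cochain complex is $C$ with its standard basis. Suppose that $\mathcal Y$ is equivalent to a wedge of spheres. Then there is a cellular equivalence $\mathcal X_{BN}(D)\to\mathcal Y$ that induces the identity of $C$ and restricts to an equivalence on every skeleton.*

*Proof.* After enough suspensions, we may represent the two spectra by CW complexes $K$ and $Y$ whose $1$-skeleta are points, with $Y$ homotopy equivalent to a wedge of spheres. They have the same reduced cellular chain complex $P$.

Every reduced homology class of $Y$ is represented by a sphere. So there is a map $f'$ from the domain of $f$ to $Y$ with $f'_*=f_*$. Compose $f'$ with a homotopy inverse of $f$ and take a cellular approximation. This gives a based cellular map $g:K\to Y$ inducing the identity of $H_*(P)$.

By Lemma 2, $P$ is chain homotopy equivalent to a complex with zero differential. So a chain map $P\to P$ that vanishes on homology is null-homotopic. Therefore
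$$1-g_\#=\partial T+T\partial$$
for some homomorphisms $T:P_k\to P_{k+1}$.

We realize $T$ by a based cellular homotopy $G:I\times K\to Y$ starting at $g$, by the standard induction on skeleta. For a $k$-cell $e$, put $Q=I\times D^k$. The map $G$ is already prescribed, with values in $Y^k$, on the disc
$$J=(\{0\}\times D^k)\cup(I\times\partial D^k)\subset\partial Q .$$
By the Hurewicz theorem, some map $(Q,\partial Q)\to(Y^{k+1},Y^k)$ represents $Te$. Its restriction to $J$ is homotopic in $Y^k$ to the prescribed map, since $J$ is contractible and $Y^k$ is path connected. Extend this homotopy first over $\partial Q$ within $Y^k$, and then over $Q$ within $Y^{k+1}$. The resulting map extends $G$ over $I\times e$, with $G_\#(I\times e)=Te$.

Let $g'$ be the end map of $G$. Since $\partial(I\times e)=1\times e-0\times e-I\times\partial e$, we get
$$g'_\#=g_\#+\partial T+T\partial=1 .$$
By Whitehead's theorem, $g'$ is an equivalence on every skeleton. ∎

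### The quantum filtration

The *quantum degree* of a standard generator is
$$q=|u|+\#\{\text{labels }1\}-\#\{\text{labels }X\}+n_+-2n_- .$$
The formulas for $m$ and $\Delta$ show that $d$ does not decrease $q$. So $\partial$ does not increase it.

**Proposition 4.** *The complex $K$ of the Theorem can be chosen so that, for every $j$, the base point and the cells with $q\le j$ form a subcomplex $K_j$. Consequently $\widetilde C^{*+N}(K/K_j)$ is the subcomplex of $C$ spanned by the standard generators with $q>j$.*

*Proof.* Let $P_{k,j}\subseteq P_k$ be spanned by the basis elements with $q\le j$, and put $Z_{k,j}=Z_k\cap P_{k,j}$. We repeat the induction of Lemma 1, now constructing homomorphisms
$$s_{k,j}:Z_{k,j}\to\pi_k(K_j^k),\qquad \rho_k s_{k,j}(z)=z,$$
that commute with the inclusions as $j$ increases.

Attach a $k$-cell $e$ of quantum degree $j$ to $K_j^{k-1}$ along $s_{k-1,j}(\partial e)$. By compatibility with the inclusions, the map $\delta_k$ of the pair $(K_j^k,K_j^{k-1})$ equals $s_{k-1,j}\partial$ for every $j$. As before, every element of $Z_{k,j}$ then lifts to $\pi_k(K_j^k)$.

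The quotient $Z_{k,j}/Z_{k,j-1}$ embeds in the free abelian group $P_{k,j}/P_{k,j-1}$, so it is free. Hence $Z_{k,j-1}$ has a free complement in $Z_{k,j}$. Define $s_{k,j}$ by increasing induction on $j$, starting where $P_{k,j}=0$: use $s_{k,j-1}$ on $Z_{k,j-1}$, and lift a basis of the complement.

For large $j$ these data satisfy Lemma 1, so the proof of the Theorem applies to this $K$. ∎

Propositions 3 and 4 give the filtration asked for in Conjecture 1 as stated in the introduction of [S], once Sano's model is replaced by a cellularly equivalent one with the same cells and cochain complex. I do not prove the flow-category formulation of that conjecture in [S, §4.2]. Nor do I claim that this filtration is a link invariant, or that its quotients are the Khovanov spectra (Conjecture 2 of [S]).
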